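\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\Enc}{\operatorname{Enc}}

\title{List Decoding for Insertions and Deletions\\ without Synchronization Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Haeupler, Shahrasbi, and Sudan: over a large enough constant alphabet, there are codes of rate $1-\delta-\eps$ that can be list-decoded in polynomial time from a $\delta$-fraction of deletions together with any constant fraction $\gamma$ of insertions. The construction is deterministic and the lists have constant size.

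The original proof uses a synchronization string to return the received symbols to their positions, and then calls a capacity-achieving list-recoverable code over a constant alphabet. We need neither object. Our decoder only works out roughly where each block of logarithmic length has gone, and leaves the rest to exhaustive search. One greedy lemma supplies both the block addresses and the inner code. The only result quoted without proof is the existence of explicit expander graphs.
\end{abstract}

\section{Introduction}

We consider codes that withstand adversarial insertions and deletions (``insdel codes'') when the decoder may answer with a short list. Haeupler, Shahrasbi, and Sudan~\cite{HSS18} determined the best rate of such codes over large alphabets and attained it efficiently. The purpose of this paper is to prove their theorem from first principles. We begin with the model and the earlier proof.

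\subsection{Insdel Coding and List Decoding}

A code of block length $n$ is the image of an injective encoder into $\Sigma^n$. Its rate is its message length, measured in symbols of $\Sigma$, divided by $n$. It is \emph{$(\gamma,\delta,L)$-list-decodable} if some decoder maps every word $w$ to at most $L$ codewords, among them every codeword that can be turned into $w$ by at most $\delta n$ deletions and $\gamma n$ insertions. The rate cannot asymptotically exceed $1-\delta$, since the last $\delta n$ symbols may be deleted.

\paragraph{Previous Work.}
The proof in~\cite{HSS18} that this rate can be approached has three parts:
\begin{enumerate}
\item a construction of synchronization strings, and their self-matching property~\cite{HS17,HS18};
\item an algorithm that repositions the received symbols by repeatedly extracting longest common subsequences;
\item a capacity-achieving list-recoverable code over a constant alphabet, built from algebraic-geometric codes~\cite{HRW17}.
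\end{enumerate}
The survey~\cite{HS21} streamlines the first two parts by working directly with self-matching strings. The third has a more elementary substitute: a folded Reed--Solomon code, concatenated with a short inner code and redistributed along an expander~\cite{GR08,KRSW18}. The redistribution step is due to Alon, Edmonds, and Luby~\cite{AEL95}; see also~\cite{GI05}. These ingredients give the simplest earlier proof that we know.

A separate line of work concatenates an outer code with a short insdel code and decodes windows of the received word~\cite{SZ99,GW17,GL16,HY18,LTX19,GHS20}. It does not reach rate $1-\delta-\eps$ for general $\delta$. The obstacle is that the adversary may either spread the deletions evenly or concentrate them, so that the inner and the outer code must both pay for them.

\subsection{Our Results}

We prove the following form of~\cite[Theorem 1.1]{HSS18}.

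\begin{theorem}\label{thm:main}
Let $0<\delta,\eps<1$ and $\gamma>0$. There is an infinite family of $(\gamma,\delta,L)$-list-decodable codes of rate at least $1-\delta-\eps$ whose alphabet size and list size $L$ depend only on $\gamma$ and $\eps$. The codes can be constructed, encoded, and list-decoded deterministically in time polynomial in the block length.
\end{theorem}

The first version of~\cite{HSS18} states list size $\exp(\log^* n)$, and the later restatement in~\cite{GHS20} has $\exp(\exp(\exp(\log^* n)))$. A constant is below both for large $n$. We do not claim the constant list size as new, since it also follows by using the codes of~\cite{KRSW18} in the reduction of~\cite{HSS18}.

Our contribution is that the first two parts of the earlier proof can be dropped. The elementary construction for the third part already decodes its inner code by exhaustive search, and exhaustive search can test for a long common subsequence as easily as for Hamming agreement. So the position of an individual symbol never has to be found. It is enough to produce, for each block, a word a constant factor longer than the block that contains most of its surviving symbols in order. Writing an address alongside each block achieves this (Lemma~\ref{lem:gather}), and the addresses come from the same lemma as the inner code. The whole proof for insertions and deletions is thus one short lemma longer than the elementary proof of the Hamming-type result that the earlier argument takes as its starting point.

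The components have the following sources. The three-layer architecture is that of Guruswami and Rudra~\cite{GR08}. Lemma~\ref{lem:frs} is known, and we reprove it in the case we need. Lemma~\ref{lem:short} derandomizes the usual random-coding estimate with a potential function in the style of~\cite{GHSZ02}. The closest precedent for Lemma~\ref{lem:gather} is the work of Haeupler, Rubinstein, and Shahrasbi~\cite{HRS19}. They also index by consecutive codewords of a list-decodable insdel code and decode windows, in order to approximate edit distance, and they take that code from~\cite{HSS18}.

\section{Definitions and Preliminaries}

We write $[N]=\{1,\dots,N\}$, and $\LCS(x,z)$ for the length of a longest common subsequence of $x$ and $z$. Throughout, $t\ge 16$ is a fixed integer and $\eta=1/t$.

\subsection{Expanders}

The following classical bound on the Margulis graphs is the only result that we quote.

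\begin{theorem}[\cite{GG81,JM87}; see {\cite[Theorem 8.2]{HLW06}}]\label{thm:expander}
Let $M$ be the operator that averages a real function on $(\mathbb Z/p\mathbb Z)^2$ over the eight permutations sending $(x,y)$ to
\[
(x\pm 2y,\,y),\quad (x\pm(2y+1),\,y),\quad (x,\,y\pm 2x),\quad (x,\,y\pm(2x+1)).
\]
For every positive integer $p$ and every $g$ of mean zero, $\|Mg\|_2^2\le\frac{25}{32}\|g\|_2^2$.
\end{theorem}

\begin{corollary}\label{cor:sampler}
There is an integer $d\ge t$, depending only on $t$, such that for every perfect square $N$ one can compute in polynomial time permutations $\pi_1,\dots,\pi_d$ of $[N]$ with the following property. If $g:[N]\to[0,1]$ has mean $\mu$, then $\frac1d\sum_{j}g(\pi_j(u))\ge\mu-\eta$ for all but at most $\eta N$ indices $u$.
\end{corollary}

\begin{proof}
Take the least $i$ with $(25/32)^i\le\eta^3$, and use all $d=8^i\ge t$ compositions of $i$ of the eight permutations. Then $\|M^ig-\mu\|_2^2\le\eta^3N$, and each exceptional $u$ contributes more than $\eta^2$ to the left side.
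\end{proof}

\subsection{List Recovery over a Large Alphabet}

Our outer code is a folded Reed--Solomon code~\cite{GR08}. Given a positive integer $\ell$, put $r=\ell t$ and $s=rt$. Let $\F$ be a finite field with more than $sN$ elements, and let $\omega$ generate $\F^*$. A \emph{message} is a polynomial $f\in\F[X]$ of degree less than $(1-3\eta)sN$. It is encoded by its values at $sN$ distinct points, grouped into $N$ symbols:
\[
c_u(f)=\bigl(f(\omega^{us}),\,f(\omega^{us+1}),\,\dots,\,f(\omega^{us+s-1})\bigr)\in\F^s,\qquad u\in[N].
\]
The algorithm below is the linear-algebraic decoder of~\cite{Vad12,GW13}. The count is an inductive form of the argument of~\cite{KRSW18}; compare~\cite{Tam24,Sri24}.

\begin{lemma}\label{lem:frs}
Let $S_1,\dots,S_N\subseteq\F^s$ have size at most $\ell$. Call a message $f$ \emph{good} if $c_u(f)\in S_u$ for at least $(1-\eta)N$ indices $u$. There are at most $r^r$ good messages, and they can be found in time $|\F|^{O(r)}$.
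\end{lemma}

\begin{proof}
\emph{Finding them.} Find polynomials $A_0,\dots,A_{r-1}$ of degree less than $rN=\eta sN$, not all zero, such that
\[
\sum_{j=0}^{r-1}A_j(\omega^{us+i})\,y_{i+j}=0
\qquad\text{for all } u\in[N],\ (y_0,\dots,y_{s-1})\in S_u,\ 0\le i<s-r.
\]
They exist because this homogeneous linear system has $r^2N=\ell sN$ unknowns and fewer equations. For a message $f$, the polynomial $P_f(X)=\sum_jA_j(X)f(\omega^jX)$ has degree less than $(1-2\eta)sN$. If $f$ is good, then $P_f$ has at least $(1-\eta)N(s-r)=(1-\eta)^2sN$ roots, so it is zero. All good messages therefore lie in the linear space $V$ of messages with $P_f=0$.

Let $D=\max_j\deg A_j$, and let $\alpha_j$ be the coefficient of $X^D$ in $A_j$. If a nonzero $f\in V$ has degree $p$, the coefficient of $X^{D+p}$ in $P_f$ shows that $\omega^p$ is a root of the nonzero polynomial $\sum_j\alpha_jY^j$. Hence fewer than $r$ degrees occur in $V$, and $\dim V<r$. We compute $V$ and test all its elements.

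\emph{Counting them.} We show by induction that an affine subspace $U\subseteq V$ of dimension $i$ contains at most $r^i$ good messages. The case $i=0$ is trivial, so let $i\ge1$. Call $u$ \emph{useful} if $c_u$ is not constant on $U$. Two distinct messages share fewer than $(1-3\eta)N$ symbols, so more than $3\eta N$ indices are useful. Thus every good $f\in U$ satisfies at least $\eta N$ of the conditions ``$c_u(f)=y$'' with $u$ useful and $y\in S_u$. There are at most $\ell N$ such conditions, and each defines a subset of $U$ that is empty or is an affine subspace of smaller dimension. So $U$ contains at most $\ell N\cdot r^{i-1}/(\eta N)=r^i$ good messages.
\end{proof}

\section{List Decoding for Insertions and Deletions}

This section proves Theorem~\ref{thm:main}. Let $\Gamma$ be an alphabet of size $q=2^{4t^5}$, take $d$ from Corollary~\ref{cor:sampler}, and put $\Sigma=\Gamma^{d+1}$. A word over $\Sigma$ consists of $d+1$ parallel words over $\Gamma$, which we call its \emph{tracks} $0,1,\dots,d$.

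The main step is the next theorem. It transmits $N$ long symbols so that the receiver can confine almost all of them to short lists.

\begin{theorem}\label{thm:lists}
Let $0<\delta<1$, let $N$ be a perfect square, let $b$ be a multiple of $t$ with $N\le q^{\eta b}$, and let $k$ be a positive integer with $k\le(1-\delta-10\eta)db$. There are an injective map $\Enc:(\Gamma^k)^N\to\Sigma^{Nb}$ and an algorithm that turns any word $w$ over $\Sigma$ of length at most $tNb$ into sets $S_1,\dots,S_N\subseteq\Gamma^k$ of size at most $4t^5$, such that
\[
\LCS\bigl(\Enc(c_1,\dots,c_N),\,w\bigr)\ge(1-\delta)Nb
\]
implies $c_u\in S_u$ for at least $(1-\eta)N$ indices $u$. The map and the algorithm run in deterministic time $2^{O_t(b)}$.
\end{theorem}

The proof takes two steps. We first construct insdel codes in exponential time, which is affordable because $b$ will be logarithmic in $N$. We then use one such code as a set of addresses to sort the received word into blocks.

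\begin{lemma}[Short codes]\label{lem:short}
Let $K,k,m$ be positive integers with $K\le2t^4$, $k<m$, and $t\mid m$. In time $2^{O_t(m)}$ one can construct an injective map $E:\Gamma^k\to\Gamma^m$ such that, for every word $z$ over $\Gamma$ of length at most $Km$, at most $2Kt$ codewords $c$ satisfy $\LCS(c,z)\ge k+2\eta m$.
\end{lemma}

\begin{proof}
Say that $c\in\Gamma^m$ is \emph{close} to $z$ if $\LCS(c,z)\ge k+2\eta m$. Padding $z$ preserves closeness, so we consider only $z\in\Gamma^{Km}$. Put $\lambda=q^{\eta m}=2^{4t^4m}\ge2^{(K+2)m}$. A common subsequence is specified by a set of positions in each of the two words. Hence a uniformly random $c$ is close to a given $z$ with probability at most
\[
2^{m}\cdot2^{Km}\cdot q^{-k-2\eta m}\le\frac1{2\lambda q^k}.
\]

We choose the $q^k$ codewords one at a time. Let $\nu(z)$ count the chosen words close to $z$, and let $\Phi=\sum_z\lambda^{\nu(z)}$, so that initially $\Phi=q^{Km}=\lambda^{Kt}$. At every step at least half of $\Gamma^m$ is unchosen, so a random unchosen word is close to $z$ with probability at most $1/(\lambda q^k)$. Adding that word multiplies $\Phi$ by at most $1+q^{-k}$ in expectation. We add the unchosen word that minimizes the new $\Phi$, found by trying them all. At the end, every $z$ satisfies
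\[
\lambda^{\nu(z)}\le\Phi\le(1+q^{-k})^{q^k}\lambda^{Kt}\le3\lambda^{Kt}\le\lambda^{2Kt}.\qedhere
\]
\end{proof}

Let $N$ and $b$ be as in Theorem~\ref{thm:lists}. Apply Lemma~\ref{lem:short} with $(K,k,m)=(t,\eta b,b)$, and take $N$ of the codewords as \emph{addresses} $a_1,\dots,a_N\in\Gamma^b$. Call $x\in\Sigma^{Nb}$ \emph{addressed} if $x=B_1B_2\cdots B_N$, where each \emph{block} $B_v\in\Sigma^b$ has $a_v$ as its track $0$.

\begin{lemma}[Sorting into blocks]\label{lem:gather}
From any word $w$ over $\Sigma$ of length at most $tNb$, and the addresses, one can compute in polynomial time words $z_1,\dots,z_N$ of length at most $2t^4b$ such that every addressed $x=B_1\cdots B_N$ satisfies
\[
\sum_{v=1}^N\LCS(B_v,z_v)\ge\LCS(x,w)-7\eta Nb.
\]
\end{lemma}

\begin{proof}
Cut $w$ into $N$ consecutive \emph{windows}, each of length at most $tb$ and possibly empty. A window \emph{names} block $v$ if its track $0$ has a common subsequence of length $3\eta b$ with $a_v$. By Lemma~\ref{lem:short}, each window names at most $2t^2$ blocks. So at most $\eta N$ blocks are named by more than $2t^3$ windows; call these \emph{crowded}. Let $z_v$ be empty if block $v$ is crowded. Otherwise let $z_v$ be the concatenation, in their original order, of the windows that name it.

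Fix a longest common subsequence of $x$ and $w$, viewed as a set of matched pairs of positions. Group the pairs by the block of $x$ and the window of $w$ that they join. From left to right neither the block number nor the window number decreases, so there are fewer than $2N$ groups. Discard the groups with fewer than $3\eta b$ pairs, losing at most $6\eta Nb$ pairs. Discard also the pairs in crowded blocks, losing at most $\eta Nb$ more. In every remaining group the window names the block. Hence the remaining pairs in block $v$ form a common subsequence of $B_v$ and $z_v$.
\end{proof}

The loss may be distributed very unevenly among the blocks. The expander evens it out.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lists}]
Put $m=db$, and let $E:\Gamma^k\to\Gamma^m$ be given by Lemma~\ref{lem:short} with $K=2t^4$. Take $\pi_1,\dots,\pi_d$ from Corollary~\ref{cor:sampler}.

\emph{Encoding.} Cut each $E(c_u)$ into $d$ consecutive pieces of length $b$, and write the $j$th piece on track $j$ of block $\pi_j(u)$. Write $a_v$ on track $0$ of block $v$. Since each $\pi_j$ is a permutation, every track of every block is filled exactly once. The result is an addressed word $\Enc(c_1,\dots,c_N)=B_1\cdots B_N$, and it determines $c_1,\dots,c_N$.

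\emph{Decoding.} Compute $z_1,\dots,z_N$ by Lemma~\ref{lem:gather}. For each $u$, let $Z_u$ be the concatenation, for $j=1,\dots,d$, of track $j$ of $z_{\pi_j(u)}$. By exhaustive search, compute
\[
S_u=\{c\in\Gamma^k:\ \LCS(E(c),Z_u)\ge k+2\eta m\}.
\]
As $|Z_u|\le d\cdot 2t^4b=Km$, Lemma~\ref{lem:short} gives $|S_u|\le2Kt=4t^5$. All steps take time $2^{O_t(b)}$.

\emph{Correctness.} Suppose that $\LCS(B_1\cdots B_N,w)\ge(1-\delta)Nb$. By Lemma~\ref{lem:gather}, the function $g(v)=\LCS(B_v,z_v)/b\in[0,1]$ has mean at least $1-\delta-7\eta$. A common subsequence of two words over $\Sigma$ gives one of the same length on each track, and common subsequences of consecutive pieces can be concatenated. So Corollary~\ref{cor:sampler} shows that, for all but at most $\eta N$ indices $u$,
\[
\LCS(E(c_u),Z_u)\ \ge\ b\sum_{j=1}^dg(\pi_j(u))\ \ge\ (1-\delta-8\eta)m\ \ge\ k+2\eta m.
\]
For these indices $c_u\in S_u$.
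\end{proof}

It remains to apply Theorem~\ref{thm:lists} to the symbols of the outer code.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We may assume $\delta+\eps<1$, since otherwise a single codeword suffices. Take $t=\lceil\max\{1+\gamma,\,16/\eps\}\rceil$ and $\ell=4t^5$, with $r=\ell t$ and $s=rt$ as in Lemma~\ref{lem:frs}. Let $\rho$ be the largest multiple of $\eta$ not exceeding $1-\delta-10\eta$, so that $\rho>1-\delta-11\eta>0$. For each large integer $h$, put
\[
N=4^h,\qquad b=sth,\qquad k=\rho db,\qquad n=Nb.
\]
These values satisfy the hypotheses of Theorem~\ref{thm:lists}. The number $k/s=(\rho t)dh$ is an integer and is at least $h$. Let $\F$ be the field with $q^{k/s}$ elements. Then $|\F|\ge q^h>sN$ for large $h$, and writing elements in binary identifies $\F^s$ with $\Gamma^k$. We encode a message $f$ as
\[
x=\Enc\bigl(c_1(f),\dots,c_N(f)\bigr)\in\Sigma^n.
\]

\emph{Rate.} The encoding is injective and there are $q^{(1-3\eta)kN}$ messages. Since $d\ge t$, the rate is
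\[
(1-3\eta)\,\rho\,\frac d{d+1}\ \ge\ \rho-4\eta\ >\ 1-\delta-15\eta.
\]
Rounding the message length down to a whole number of symbols of $\Sigma$ costs less than $1/n\le\eta$, which leaves rate at least $1-\delta-\eps$.

\emph{List decoding.} If $|w|>tn$, output the empty list. Otherwise compute $S_1,\dots,S_N$ by Theorem~\ref{thm:lists}, and output the codewords of the at most $L=r^r$ good messages of Lemma~\ref{lem:frs}. Suppose that $w$ arises from $x$ by at most $\delta n$ deletions and $\gamma n$ insertions. Then $|w|\le tn$ and $\LCS(x,w)\ge(1-\delta)n$. By Theorem~\ref{thm:lists} the message $f$ is good, so $x$ is in the list.

\emph{Size and time.} Both $L$ and $|\Sigma|=q^{d+1}$ depend only on $t$, hence only on $\gamma$ and $\eps$. We have $b=O_t(\log N)$ and $|\F|\le q^{db}=N^{O_t(1)}$. So $\F$ and $\omega$ can be found by exhaustive search in polynomial time, and the running times in Theorem~\ref{thm:lists} and Lemma~\ref{lem:frs} are $n^{O_t(1)}$.
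\end{proof}

\begin{remark}
We have not optimized the constants. The alphabet size and the list size are exponential in a polynomial in $(1+\gamma)/\eps$, and the degree of the polynomial running time depends on $\gamma$ and $\eps$. The reduction of~\cite{HSS18} accepts any list-recoverable code and adds only quadratic time, so it remains preferable when decoding speed is the goal.
\end{remark}

\end{document}
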